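# Self-bound stationary states of aligning self-propelled particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-dimensional Vicsek model with its original order of updating, bounded angular noise and distance-dependent weights. For an explicit class of weights and speeds we prove that alignment alone can bind all the particles into a swarm that no realization of weak noise can break. At every density there are then stationary states with a vanishing order parameter, and others with a nonzero one, in the thermodynamic limit. For finite-range weights, which may be arbitrarily close to the usual interaction circle, the aligned flock is transient.

## 1 Introduction

Birds, fish and bacteria can move coherently over distances far larger than the range at which they sense each other. Insects can also stay together in swarms that go nowhere. A basic question is which of these behaviors survive indefinitely when a local rule of alignment competes with noise.

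In equilibrium systems with local noise, the state reached by a finite sample usually does not depend on its preparation. The same is commonly assumed for the *self-propelled particle* (SPP) model of Vicsek et al. [2]. Czirók and Vicsek [1] report simulations in which its order parameter is close to one at weak noise. They find order at every density $\varrho$ below a critical noise $\eta_c\sim\varrho^{0.45}$, and conclude that the large-scale behavior does not depend on microscopic details. Toner and Tu [3] explained how such order can persist in two dimensions.

Later work showed that the transition is discontinuous [4]. Flocks can also be metastable: asters destroy constant-density flocks [5], and pinned interfaces form when the symmetry is discrete [6]. For Vicsek-type particles, recent simulations and theory find that the ordered liquid recovers from every local perturbation if the noise is weak enough [7,8].

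The closest rigorous results concern a variant in which particles move along their *new* headings. Chen [9] proved that aligned configurations recur forever, at any noise if angles are averaged arithmetically, and above a noise threshold if velocity vectors are averaged. Su, Yu and Chen [10] proved synchronization in mean for arithmetic averaging in a box, with a noise bound that depends on the size of the system. Neither work determines a stationary state in the thermodynamic limit at fixed noise.

Here we construct such states, with vector averaging and the order of updating used in [1]. They are *self-bound*. Localized swarms were previously obtained by adding attraction [11,12], delayed attraction [13] or a confining potential [14]. The model below has none of these.

## 2 The discrete model

**The 2d system.** We consider $N=\varrho L^2$ particles in a periodic square of side $L$, with complex positions $x_j$ and headings $\theta_j$:

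$$
\theta_j(t+1)=\arg\sum_l w(|x_l(t)-x_j(t)|)\,e^{i\theta_l(t)}+\xi_j(t),\qquad x_j(t+1)=x_j(t)+v_0e^{i\theta_j(t)}. \tag{1}
$$

The sum includes $l=j$, and any convention may be used when it vanishes. The $\xi_j(t)$ are independent and uniform on $[-\eta/2,\eta/2]$. The order parameter is $\phi=N^{-1}|\sum_j e^{i\theta_j}|$. The model of [1] has $w=\mathbf 1_{[0,1]}$. Other weights are studied in [9,15].

**Interaction weights.** Let $w\ge0$ be continuous and non-increasing, with $w(0)=1$. Put

$$
W(s)=w(v_0s),\qquad h=W(\sqrt3),\qquad k=-W'(\sqrt3).
$$

We call $w$ *admissible* if $k>0$ and there is $\lambda\in(0,1]$ such that $W$ is $C^1$ on the two ranges below, with

$$
|W'(s)|\le ks/\lambda\quad(0\le s\le\lambda),\qquad |W'(\sqrt3+s)+k|\le k|s|/\lambda\quad(|s|\le\lambda). \tag{2}
$$

Throughout, $C$ and $O(\cdot)$ refer to absolute constants, and $c_0>0$ is a small absolute constant.

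**Stationary states.**

**Theorem 1.** *Let $w$ be admissible, with $h+k\le c_0$. Let $0<\eta\le c_0k\lambda$ and $L\ge10v_0$. Write $N=(6+\varepsilon)n$, where $n$ is an integer and $0\le\varepsilon\le c_0k\lambda$. There is a compact set $T$ of configurations, with non-empty interior, having the following properties.*

*(a) No realization of the noise leads out of $T$, and $T$ carries a stationary distribution. In each configuration of $T$ all particles lie in a disc of radius $2v_0$, and the headings do not fit in a half circle.*

*(b) In every stationary distribution on $T$, almost surely,*

$$
\Bigl|\phi-\tfrac{\sqrt3}{6}\varepsilon\Bigr|\le\tfrac{\varepsilon}{20}+C\eta .
$$

*(c) If $\varepsilon=0$, every stationary distribution on $T$ has $\langle\phi^2\rangle\le C\eta^2/(kN)$.*

The noise threshold does not depend on $N$, $L$ or $\varrho$. Fix any density and any sufficiently small $\eta>0$, and let $N\to\infty$ through multiples of six. The choice $\varepsilon=0$ gives stationary states with $\phi\to0$. The choice $\varepsilon\simeq c_0k\lambda/2$ gives stationary states of the *same system* with $\phi\ge c_0k\lambda/10$. Hence the stationary order parameter is not a function of density and noise.

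**Fate of the flock.** Call a configuration *aligned* if all headings lie in an open half circle.

**Theorem 2.** *Assume in addition that $W=0$ on $[2\sqrt3,\infty)$, that $h\le c_0\lambda$, and that $L\ge Cv_0/\eta$. From every aligned configuration the system enters $T$ with positive probability. From any initial condition it is almost surely aligned only finitely many times. Every stationary distribution gives zero weight to the configurations from which an aligned one can be reached with positive probability.*

Taking $n=\lfloor N/6\rfloor$ shows that this applies to every $N\ge C/(k\lambda)$.

**Examples.**

(i) *A soft edge.* For any $b>0$ let $w_b(d)=\min\{1,((1+b-d)_+/b)^2\}$. If $\sqrt3v_0=1+b-yb$, we have $h=y^2$ and $k=2v_0y/b$, and may take $\lambda=yb/v_0$. Both theorems hold for all small $y>0$. Thus an arbitrarily thin rounding of the interaction circle suffices, for an interval of speeds just below $(1+b)/\sqrt3$.

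(ii) *A weak tail.* For any $v_0>1/\sqrt3$, choose $b<\sqrt3v_0-1$ and let
$$w(d)=\max\{w_b(d),\,h(2-d/(\sqrt3v_0))_+\}.$$
Here $k=h/\sqrt3$, and $\lambda$ can be chosen independently of $h$. Both theorems hold for all small $h>0$.

(iii) *Smooth weights.* Theorem 1 holds for $w=e^{-d^2}$ and for $w=(1+d^2)^{-p}$, $p>0$, at every sufficiently large speed.

**Scope.** For the exactly sharp circle we prove permanent binding only at zero noise (end of Section 4). The theorems do not cover the low speeds simulated in [1], unbounded noise, or the update of [9]. The states in $T$ are condensed and their net momentum rotates, so they are not Toner–Tu liquids. We do not estimate the time needed to reach $T$, which may be extremely long, and we do not exclude other absorbing sets.

## 3 The hexagonal swarm

From now on lengths are measured in units of $v_0$.

**The periodic orbit.** Let $\omega=e^{i\pi/3}$ and $\zeta=\omega^2$. Divide the particles into six groups $(\sigma,a)$, with $\sigma=\pm1$ and $a\in\mathbb Z_3$. Group $(+,0)$ has $(1+\varepsilon)n$ members and the others have $n$. In the reference motion, a particle $j$ of group $(\sigma,a)$ has position

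$$
p_j(t)=\omega^{\sigma t}\zeta^a
$$

and velocity $p_j(t+1)-p_j(t)=\omega^{2\sigma}p_j(t)$. Three groups run around a regular hexagon in each direction.

At time $t$, *site* $a$ is the point $p=\omega^t\zeta^a$. It holds the groups $(+,a)$ and $(-,a+t)$, and both must next take the velocity $-p$. Distinct sites are at distance $\sqrt3$. Dividing the current velocities by $-p$ gives the following factors $G_g$.

| | site $a$ | site $a+1$ | site $a-1$ |
|---|---|---|---|
| $\sigma=+$ | $\bar\omega$ | $\omega$ | $-1$ |
| $\sigma=-$ | $\omega$ | $-1$ | $\bar\omega$ |

Their weighted sum is $1-h>0$. So the reference motion solves (1) when $\varepsilon=\eta=0$.

We describe nearby states by a heading deviation $\alpha_j$ and a center $c_j$:

$$
e^{i\theta_j}=\omega^{2\sigma}p_j\,e^{i\alpha_j},\qquad x_j=c_j+p_j\,e^{i\alpha_j}.
$$

Equation (1) becomes

$$
\alpha_j(t+1)=\arg Z_j+\xi_j,\qquad Z_j=\sum_g M_gG_g\bigl\langle W(|x_l-x_j|)e^{i\alpha_l}\bigr\rangle_{l\in g}, \tag{3}
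$$

$$
c_j(t+1)=c_j(t)-p_j(t+1)\bigl(e^{i\alpha_j(t+1)}-e^{i\alpha_j(t)}\bigr). \tag{4}
$$

Here $\langle\cdot\rangle_{l\in g}$ is an average over group $g$, $M_{(+,0)}=1+\varepsilon$, and the other $M_g$ equal one. In (3) we may treat $\varepsilon$ as a continuous parameter.

For a quantity $y$ carried by the particles, $y_{\sigma,a}$ denotes its group average. We use two norms,

$$
|y|_\infty=\max_j|y_j|,\qquad |y|_1=\tfrac16\sum_g\langle|y_l|\rangle_{l\in g}.
$$

Estimates written with $|y|$ hold in both.

**The linearized update.** Put $K=\sqrt3k/2$. For a particle $j$ at site $a$, with $p=\omega^t\zeta^a$, define

$$
(P_t\alpha)_j=m_a=\tfrac12(\alpha_{+,a}+\alpha_{-,a+t}),
$$

$$
(F_tc)_j=\operatorname{Re}\Bigl[\bar p\Bigl(e^{i\pi/6}(c_{+,a+1}-c_j)+e^{5i\pi/6}(c_{-,a+t-1}-c_j)\Bigr)\Bigr]. \tag{5}
$$

Let $\chi_j(t)=-\sqrt3/2$ if $a=0$, and $\chi_j(t)=0$ otherwise. The letter $\mu$ denotes a small absolute constant, chosen below.

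**Lemma 1.** *Suppose that $h+k$, $\varepsilon$ and $\eta$ are at most $\mu$, and that $|c|_\infty,|\alpha|_\infty\le\mu\lambda$. Then first variations satisfy, in both norms,*

$$
d\alpha(t+1)=P_t\,d\alpha+KF_t\,dc+\chi\,d\varepsilon+d\xi+O\bigl(\mu(|d\alpha|+k|dc|+|d\varepsilon|)\bigr), \tag{6}
$$

$$
dc(t+1)=dc-ip(t+1)\bigl(d\alpha(t+1)-d\alpha\bigr)+O\bigl(\mu(|d\alpha(t+1)|+|d\alpha|)\bigr). \tag{7}
$$

*Proof.* By (2), two particles at the same site have $W=1+O(\mu)$ and $W'=O(\mu k)$. Two particles at different sites have $W=O(\mu)$ and $W'=-k(1+O(\mu))$. In particular $Z_j=1+O(\mu)$.

We have $d\alpha_j(t+1)=\operatorname{Im}(dZ_j/Z_j)+d\xi_j$. Varying the headings at the particle's own site gives $(P_td\alpha)_j$, because $\operatorname{Re}\omega=1/2$. Varying $M_{(+,0)}$ gives $\chi_jd\varepsilon$.

The unit vector toward site $a\pm1$ is $pe^{\pm5i\pi/6}$. The weight of a particle $l$ at that site therefore changes, to leading order, by

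$$
-k\operatorname{Re}\bigl[\bar p\,e^{\mp5i\pi/6}(dc_l-dc_j)\bigr].
$$

Multiplying by $\operatorname{Im}G_g$ from the table and summing gives $K(F_tdc)_j$.

All remaining terms are bounded by $C\mu$ times

$$
|d\alpha_j|+|d\alpha|_1+k|dc_j|+k|dc|_1+|d\varepsilon|.
$$

This proves (6). Differentiating (4) gives (7). ∎

**Fast and slow variables.** Consider the linear system with a prescribed angular kick $\delta(t)$:

$$
\alpha(t+1)=P_t\alpha(t)+\delta(t),\qquad c(t+1)=c(t)-ip(t+1)\bigl(\alpha(t+1)-\alpha(t)\bigr). \tag{8}
$$

Let $\delta^\pm_a$ be the average kicks on the two groups at site $a$. Site $a$ next receives its own $+$ group and the $-$ group of site $a+1$. Hence

$$
m_a(t+1)=\tfrac12\bigl(m_a+\delta^+_a+m_{a+1}+\delta^-_{a+1}\bigr). \tag{9}
$$

Without kicks, the mean of the three $m_a$ is conserved. Their maximal deviation from this mean is halved at every step.

The total future displacement of the centers without kicks is therefore a convergent series,

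$$
\Lambda_t\alpha=-i\sum_{s\ge t}p(s+1)\bigl(\alpha(s+1)-\alpha(s)\bigr),\qquad \alpha(t)=\alpha .
$$

It satisfies $|\Lambda_t\alpha|\le C|\alpha|$ and vanishes for constant $\alpha$. Since $P_{t+3}=P_t$ and $p(t+3)=-p(t)$, we have $\Lambda_{t+3}=-\Lambda_t$.

Under (8), the corrected center $z=c+\Lambda_t\alpha$ obeys

$$
z(t+1)-z(t)=R_t\delta(t),\qquad R_t=-ip(t+1)+\Lambda_{t+1},\qquad R_{t+3}=-R_t. \tag{10}
$$

The kick $\chi(t)$ has period three, so its contribution cancels over six steps. The effect of (5) over six steps is described by the real-linear map

$$
\mathcal M=\tfrac13\sum_{t=0}^5R_tF_t .
$$

**The slow modes.** Write the group averages as

$$
c_{+,a}=\sum_{\nu=0}^2A_\nu\zeta^{\nu a},\qquad c_{-,a}=\sum_{\nu=0}^2B_\nu\zeta^{\nu a},
$$

and let $\tilde c_j$ be $c_j$ minus its group average.

**Lemma 2.** *The map $\mathcal M$ annihilates common translations. It multiplies the remaining coordinates by the following numbers.*

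| coordinate | $\tilde c$ | $A_0-B_0$ | $A_1+\bar B_1$ | $A_1-\bar B_1$ | $A_2$ | $B_2$ |
|---|---|---|---|---|---|---|
| factor | $-1$ | $-1$ | $-1$ | $-\frac{3-i\sqrt3}{2}$ | $-\frac{25+5i\sqrt3}{14}$ | $-\frac{25-5i\sqrt3}{14}$ |

*Proof.* Translations are annihilated by $F_t$. By (10), we can compute $\mathcal Mc$ from any six-periodic heading response to the kicks $\delta=F_tc$, with $c$ held fixed. Summation by parts, using $p(t+2)-p(t+1)=-p(t)$, gives

$$
(\mathcal Mc)_j=-\frac i3\sum_{t=0}^5p_j(t)\,\alpha_j(t+1). \tag{11}
$$

The part $\tilde c$ produces the kick $\operatorname{Re}(-i\bar p_j\tilde c_j)$. Its group average is zero, so the $m_a$ are unaffected. Then (11) gives $-\tilde c_j$.

For the group averages, put $s_\nu=e^{i\pi/6}\zeta^\nu$ and $s'_\nu=e^{5i\pi/6}\zeta^{-\nu}$. From (5),

$$
2(\delta^+_a,\delta^-_a)=\sum_\nu\zeta^{(\nu-1)a}\Bigl[\omega^{-t}A_\nu(s_\nu-i,\;s_\nu)+\omega^{(2\nu-1)t}B_\nu(s'_\nu,\;s'_\nu-i)\Bigr]+\text{c.c.}
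$$

By (9), a wave $(d_+,d_-)f^t\zeta^{qa}$ produces the response $m_a=Hf^t\zeta^{qa}$, where

$$
H=\frac{d_++\zeta^qd_-}{2f-1-\zeta^q}.
$$

The denominator is nonzero for the frequencies $f\in\{\omega,\bar\omega,-1\}$ that occur.

Denote the coefficients of $\mathcal Mc$ by $\dot A_\nu$ and $\dot B_\nu$. By (11), such a wave contributes $-i(H+d_+)$ to $\dot A_{q+1}$ if $f=\bar\omega$. It contributes $-i(H+d_-)$ to $\dot B_{q+1}$ if $f=\omega^{2q+1}$. All other contributions average to zero. Four cases remain.

1. For $(q,f)=(-1,\bar\omega)$ we have $d_\pm=e^{\mp i\pi/6}(A_0-B_0)$. Both conditions hold, and
$$\dot A_0-\dot B_0=-i(d_+-d_-)=-(A_0-B_0).$$

2. For $(q,f)=(0,\bar\omega)$ we have
$$d_\pm=e^{\mp5i\pi/6}A_1+e^{\mp i\pi/6}\bar B_1,\qquad H=\tfrac{\sqrt3}{2}\omega^2(\bar B_1-A_1).$$
This wave gives $\dot A_1=-i(H+d_+)$. Its conjugate gives $\overline{\dot B_1}=i(H+d_-)$. The sum of these is $-(A_1+\bar B_1)$, and their difference is $i\sqrt3\,\omega(A_1-\bar B_1)$.

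3. For $(q,f)=(1,\bar\omega)$ we have $(d_+,d_-)=(-2i,-i)A_2$ and $H=(5\sqrt3+3i)A_2/14$. Then $\dot A_2=-i(H+d_+)$ has the stated value.

4. For $(q,f)=(1,-1)$ we have $(d_+,d_-)=(-i,-2i)B_2$ and $H=(-5\sqrt3+3i)B_2/14$. Then $\dot B_2=-i(H+d_-)$ has the stated value. ∎

Every factor has real part at most $-1$ and modulus at most $2$. Define

$$
\|c\|^2=|\tilde c|^2+|A_0-B_0|^2+|A_1|^2+|B_1|^2+|A_2|^2+|B_2|^2 .
$$

This seminorm is invariant under rotations and translations. Modulo translations it is equivalent to $|c|$, with absolute constants. Lemma 2 and the parallelogram law give, for $K\le1/16$,

$$
\|(1+3K\mathcal M)c\|\le(1-2K)\|c\|. \tag{12}
$$

**Contraction.** The position and orientation of the whole swarm are free to drift. We remove them every six steps by the symmetry

$$
c\mapsto e^{-i\psi}(c-c^\circ),\qquad \alpha\mapsto\alpha-\psi,
$$

where $c^\circ$ and $\psi$ are the means of the six group averages of $c$ and $\alpha$.

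Let $Y=(c,\alpha)$ be a normalized state. Let $Y'=\Phi(Y,\xi,\varepsilon)$ be the normalized state six steps later. Put

$$
S(Y)=\|c+\Lambda_0\alpha\|,\qquad V(Y)=S(Y)+\gamma|\alpha|,
$$

where $\gamma>0$ is a small absolute constant. Then $V$ is a norm on normalized states, equivalent to $|c|+|\alpha|$. We write $V_\infty$ and $V_1$ for its two versions. Below, $|d\xi|$ is summed over the six steps.

**Lemma 3.** *There are absolute constants $\gamma,\mu,r>0$ such that the following holds whenever $h+k\le\mu$, $V_\infty(Y)\le r\lambda$ and $\varepsilon+\eta\le r\lambda$:*

$$
|d\alpha'|\le\tfrac14|d\alpha|+C\bigl(kS(dY)+|d\varepsilon|+|d\xi|\bigr), \tag{13}
$$

$$
S(dY')\le(1-K)S(dY)+C\bigl(\mu|d\alpha|+\mu|d\varepsilon|+|d\xi|\bigr), \tag{14}
$$

$$
V(dY')\le(1-K/2)V(dY)+C\bigl(|d\varepsilon|+|d\xi|\bigr). \tag{15}
$$

*The constants in (13) and (14) do not depend on $\gamma$ or $\mu$, and $\mu$ may be taken as small as desired.*

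*Proof.* By Lemma 1, one step increases $|c|_\infty+|\alpha|_\infty$ by at most a constant factor, plus $C(\varepsilon+\eta)$. If $r$ is small compared with $\gamma\mu$, that lemma therefore applies throughout the six steps.

During these steps, both $|d\alpha(t)|$ and $|dc(t)-dc(0)|$ are at most $C(|d\alpha|+k|dc|+|d\varepsilon|+|d\xi|)$, where variations without a time argument are initial values. Consequently the variations solve (8), with

$$
\delta(t)=KF_t\,dc(0)+\chi(t)\,d\varepsilon,
$$

up to errors $O(E)$, where

$$
E=\mu(|d\alpha|+k|dc|+|d\varepsilon|)+|d\xi|.
$$

Without kicks, (9) shows that six steps reduce a normalized $|d\alpha|$ by a factor of at most $3/32$ in either norm. Since $|dc|\le C(S(dY)+|d\alpha|)$, we obtain (13).

Equation (10) and the cancellation of $\chi$ give

$$
dz(6)=dz(0)+3K\mathcal M\,dc(0)+O(E)=(1+3K\mathcal M)\,dz(0)+O(E).
$$

The second equality uses $k|d\alpha|\le E$.

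The final normalization translates and rotates $dc(6)$, and adds a term of size $|d\psi|\,|c-c^\circ|_\infty=O(E)$. The seminorm is unaffected by translation and rotation. The correction $\Lambda_0d\alpha(6)$ is not rotated, and this costs only $C|\psi|\,|d\alpha(6)|=O(E)$. Thus (12) gives $S(dY')\le(1-2K)S(dY)+CE$, which implies (14) for small $\mu$.

Finally, choose $\gamma$ so that $\gamma Ck\le K/2$ in (13), and then $\mu$ so that $C\mu\le\gamma/4$ in (14). Adding $\gamma$ times (13) to (14) yields (15). ∎

**The absorbing set.** We now prove Theorem 1(a). Since $\Phi(0,0,0)=0$, we can integrate (13)–(15) along the segment from the origin to $(Y,\xi,\varepsilon)$. In particular,

$$
V_\infty(Y')\le(1-K/2)V_\infty(Y)+C(\varepsilon+\eta). \tag{16}
$$

Choose $c_0$ small compared with $r$. Then the ball $V_\infty\le r\lambda$ is mapped into itself by every realization of the noise.

Let $T_0$ consist of the configurations in this ball, at all positions and orientations. Let $T$ be the set of configurations reachable from $T_0$ in at most five steps, including $T_0$ itself.

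The update is continuous on these configurations, because $Z_j\ne0$. Hence $T$ is compact and invariant, and it has non-empty interior. The Markov chain on $T$ is Feller, so the Krylov–Bogoliubov theorem gives a stationary distribution.

In $T$, all particles lie within $1+O(\mu)$ of a common center. Some three headings are within $O(\mu)$ of directions $2\pi/3$ apart. This proves (a).

**The order parameter.** For (b), take upper limits over successive periods in the integrated forms of (13) and (14):

$$
\limsup|\alpha|_\infty\le C\bigl(\limsup kS+\varepsilon+\eta\bigr),\qquad
\limsup kS\le C\bigl(\mu\limsup|\alpha|_\infty+\mu\varepsilon+\eta\bigr).
$$

For small $\mu$ it follows that eventually $|\alpha|_\infty=O(\varepsilon+\eta)$ and $k|c|_\infty=O(\mu\varepsilon+\eta)$.

Integrating (6), we find that every particle at site $a$ receives the deviation

$$
\alpha_j(t+1)=u_a+O(\mu\varepsilon+\eta),\qquad u_a=m_a-\tfrac{\sqrt3}{2}\varepsilon\,\mathbf 1_{a=0}.
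$$

The sum $\hat u=\sum_a\zeta^au_a$ is unaffected by normalization. By (9),

$$
\hat u(t+1)=\tfrac{\bar\omega}{2}\hat u(t)-\tfrac{\sqrt3}{2}\varepsilon+O(\mu\varepsilon+\eta).
$$

Since $1-\bar\omega/2=\frac{\sqrt3}{2}e^{i\pi/6}$, we eventually have $\hat u=-\varepsilon e^{-i\pi/6}+O(\mu\varepsilon+\eta)$. Therefore

$$
\frac1n\sum_je^{i\theta_j(t+1)}=-\omega^t\bigl(\varepsilon+2i\hat u\bigr)+O(\mu\varepsilon+\eta)=i\sqrt3\,\varepsilon\,\omega^t+O(\mu\varepsilon+\eta).
$$

Divide by $N/n=6+\varepsilon$ and take $\mu$ small. This gives the bound in (b) at all sufficiently late times on every trajectory in $T$. It therefore holds almost surely in any stationary distribution on $T$.

For (c), let $\varepsilon=0$ and start from $Y=0$. Let $\Pi$ be the mean velocity at time $t$, measured in the most recently normalized frame. Then $\phi=|\Pi|$.

Rotate the system by $2\pi/3$ and relabel $a\mapsto a+1$. This preserves the initial state and the law of the noise, and it multiplies $\Pi$ by $\zeta$. Hence $\langle\Pi\rangle=0$.

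Resampling one noise variable changes the noise by at most $C\eta/N$ in the norm $|\cdot|_1$. The invariant ball is convex, so (15) can be integrated along segments in it, using $V_1$. If the resampled variable lies $s$ periods in the past, $\Pi$ changes by at most

$$
C\frac\eta N(1-K/2)^s .
$$

The Efron–Stein inequality [16] bounds the variance of a function of independent variables by half the sum of its mean squared changes under resampling. There are $6N$ variables per period, so

$$
\langle\phi^2\rangle\le CN\sum_{s\ge0}\frac{\eta^2}{N^2}(1-K/2)^{2s}\le\frac{C\eta^2}{kN}.
$$

Every state in $T$ enters $T_0$ within five steps. By (15), its normalized trajectory then converges to the one started from $Y=0$ with the same noise. Thus the bound holds in every stationary distribution on $T$. This completes the proof of Theorem 1. ∎

## 4 Steering by the noise

Following Chen [9], we regard the noise as a control. We construct a path from any aligned configuration to the interior of $T_0$, using only $|\xi_j|\le\eta/4$.

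**Alignment and relocation.** If all headings lie in an arc shorter than $\pi$, so do all local averages. Steering toward the midpoint shrinks this arc, and after finitely many steps all headings are equal. This first step is taken from [9].

Choose an integer $Q$ with $24\pi/\eta\le Q\le24\pi/\eta+1$, and put $\tau=2\pi/Q$. Suppose all headings are within $\tau$ of one direction. At the next step we can then prescribe any headings within $2\tau$ of that direction, whatever the positions. This needs $|\xi_j|\le3\tau\le\eta/4$.

Turn the common heading to $0$, and then perform a loop

$$
\theta_j(t)=\tau t+b_j(t),\qquad 0\le t\le Q,
$$

where only $b_j(1)$ and $b_j(2)$ may be nonzero, and $|b_j|\le\tau$. The displacement of particle $j$ is $\sum_{t=0}^{Q-1}e^{i\theta_j(t)}$. It vanishes at $b_j=0$, and its derivative with respect to $(b_j(1),b_j(2))$ is invertible there.

Each particle can therefore be given any sufficiently small displacement, independently of the others. By repeating the loop we can put all particles at arbitrary prescribed positions, with common heading $0$.

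**The approach.** Extend the six reference velocities at time $0$ backward along straight lines. At time $-s$, group $(\sigma,a)$ is then at

$$
\zeta^a(1-s\zeta^\sigma),\qquad\text{with velocity }\zeta^{a+\sigma}.
$$

The groups form three convoys. Each consists of $(+,a)$ and $(-,a+2)$, moving in parallel at distance $\sqrt3$. The distances between groups in different convoys are

$$
\sqrt3\,s,\qquad \sqrt3\,(s+1),\qquad \sqrt{3(1+s+s^2)} .
$$

Different convoys thus do not interact when $s\ge2$.

During the $Q$ steps before time $-2Q$, let each convoy turn from heading $0$ to its required heading, by at most $\tau$ per step. All members of a convoy use the same sequence of headings. Choose the starting positions so that the groups end exactly on the lines above. These positions can be prepared by relocation.

While turning, different convoys stay at least $2\sqrt3Q-2Q\ge2\sqrt3$ apart. The whole maneuver fits in a disc of radius $3Q+1$. For $L\ge C/\eta$, periodic images therefore play no role.

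From time $-2Q$ onward, set the noise to zero. Positions and headings follow the lines exactly up to time $-1$. At that time distinct groups are at least $\sqrt3$ apart, so their mutual weights are at most $h$.

At time $0$ the positions are exactly $p_j(0)$, and $\alpha_j=O(h)$. After normalization,

$$
V_\infty\le Ch\le Cc_0\lambda<r\lambda .
$$

The system has entered the interior of $T_0$.

**Transience of the flock.** No weighted sum in (1) vanishes along the path just constructed. By continuity, nearby initial states and nearby noise sequences also lead into $T_0$.

Let $\mathcal A_0$ be the compact set of configurations whose headings lie within $\pi/2-\eta/4$ of some direction. A finite covering shows that there are $t_1<\infty$ and $q_1>0$ such that every state of $\mathcal A_0$ enters $T$ within $t_1$ steps with probability at least $q_1$.

Every aligned state enters $\mathcal A_0$ in one step with probability at least $4^{-N}$. It is enough that each noise variable points toward the midpoint of the half circle and has size at least $\eta/4$.

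By the Markov property, infinitely many visits to aligned states would force entry into $T$ almost surely. But $T$ is absorbing and contains no aligned state. The number of visits is therefore almost surely finite.

It follows that a stationary distribution gives aligned states zero weight. By stationarity, it also gives zero weight to the states from which they can be reached with positive probability. This proves Theorem 2. ∎

**The sharp interaction circle.** Finally, take $w=\mathbf 1_{[0,1]}$, $v_0>1/\sqrt3$ and $N=6n$. Condition (2) holds with $h=k=0$ and

$$
\lambda=\tfrac12\min\{1,\;1/v_0,\;\sqrt3-1/v_0\}.
$$

Lemmas 1–3 use only these local bounds, so (16) becomes

$$
V_\infty(Y')\le V_\infty(Y)+C\eta .
$$

A swarm starting with $V_\infty\le r\lambda/2$ therefore stays bound for at least a constant times $\lambda/\eta$ steps, for every realization of sufficiently weak noise. At $\eta=0$ it stays bound forever, even in the infinite plane, and (13) shows that its headings approach a rotation by $\pm\pi/3$ per step.

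Thus the one-step lag between alignment and motion already binds the swarm in the model of [1], for an open set of initial conditions. A weight that decreases at the distance between the meeting sites makes this binding permanent in the presence of noise. Whether the sharp circle has an absorbing swarm at positive noise remains open.
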